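\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Group Width by General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freedman defined the width $w$ of a countable group and proved that
$w(\Z^k)=k-1$. We give a short proof, which consists of looking at one
$2$-torus whose fundamental group is in general position. The same argument
gives a sharp bound for the fibers of maps from a torus to complexes of any
dimension.
\end{abstract}

\vspace{1cm}

We use the definitions of \cite{F}. Simplicial complexes may be finite or
countably infinite, and $\R$ is triangulated with vertex set $\Z$. A
\emph{morse} function on a connected complex $K$ is a simplicial map
$f:K\to\R$. Its \emph{pieces} are the components of the subcomplexes
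$f^{-1}[i,i+1]$, $i\in\Z$. A piece $C$ \emph{carries} the image of
$\pi_1C\to\pi_1K$. The \emph{rank} of a group is the least size of a
generating set.

\medskip\noindent
\textbf{Definition 1}. The \emph{connected width rank} $cwr(K)$ is the least
$r\le\infty$ for which $K$ has a morse function whose pieces all carry groups
of rank at most $r$.

\medskip\noindent
\textbf{Definition 2}. The \emph{width} of a countable group $G$ is
$w(G)=\min\{cwr(K):\pi_1K\cong G\}$.

\medskip
We prove Freedman's theorem that
\[
w(\Z^k)=k-1\qquad\text{for every }k\ge1 .
\]
The idea is that a generic plane in $\Q^k$ meets finitely many given subspaces
of codimension two only at the origin, whereas a morse function on a $2$-torus
always has an essential loop in some piece.

For the lower bound we may take $k\ge2$. Let $\pi_1K=\Z^k$. This group is
abelian, so every loop in $K$, based or not, has a class in $\Z^k$. Suppose,
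for a contradiction, that all pieces of a morse function $f$ carry rank at
most $k-2$. Write $K=E\cup O$, where $E$ and $O$ are the unions of the
$f^{-1}[i,i+1]$ over even and over odd $i$. The pieces are the components of
$E$ and of $O$.

Fix based loops representing a basis of $\Z^k$, and null-homotopies of their
pairwise commutators. By compactness, all of these lie in a finite subcomplex
$K_0$. Each vertex belongs to at most two pieces, so only finitely many pieces
meet $K_0$. Let $V_1,\dots,V_m\subset\Q^k$ be the spans of the groups they
carry; thus $\dim V_j\le k-2$.

Finitely many proper subspaces of $\Q^k$ cannot cover $\Z^k$, since each
contains at most $k-1$ of the points $(1,n,\dots,n^{k-1})$. So we can choose
$a\in\Z^k$ outside every $V_j$, and then $b\in\Z^k$ outside every
$V_j+\Q a$. With this choice,
\begin{equation}\tag{$*$}
ra+sb\notin V_1\cup\dots\cup V_m\qquad\text{for all }(r,s)\in\Z^2\setminus\{0\}.
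\end{equation}
The basis loops already commute in $\pi_1K_0$, so $a$ and $b$ are represented
by loops which commute there. Hence there is a map $g$ from
$T^2=\R^2/\Z^2$ to $K_0$ taking the two circle factors to loops of classes $a$
and $b$. By simplicial approximation we may assume that $g$ is simplicial for
some triangulation of $T^2$. We now need a classical fact.

\medskip\noindent
\textbf{Lemma 3}. If a triangulated $T^2$ is the union of two subcomplexes $A$
and $B$, then one of them contains a loop which is essential in $T^2$.

\smallskip\noindent
\textit{Proof}. Suppose not, and let $x,y:T^2\to\R/\Z$ be the coordinates. By
the lifting criterion, applied to each component, $x|_A$ lifts to $u:A\to\R$
and $y|_B$ lifts to $v:B\to\R$. Extend $u$ and $v$ to continuous real
functions on $T^2$. The homotopy $(x-tu,\;y-tv)$, $0\le t\le1$, joins the
identity to a map whose first coordinate vanishes on $A$ and whose second
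vanishes on $B$. That map omits $(\frac12,\frac12)$, so it has degree $0$. The
identity has degree $1$, a contradiction. \qed

\medskip
Apply the lemma to $A=g^{-1}(E)$ and $B=g^{-1}(O)$. It gives a loop in $T^2$,
of class $(r,s)\ne0$, which $g$ maps into a single piece. This piece meets
$K_0$, so $ra+sb$ lies in some $V_j$. This contradicts $(*)$, and so
$w(\Z^k)\ge k-1$.

For the upper bound, let $S^1$ be a quadrilateral whose successive vertices
have heights $0,1,2,1$. Triangulate $T^{k-1}\times S^1$ so that the projection
to $S^1$ is simplicial, and compose this projection with the height. Every
piece is the product of $T^{k-1}$ with an arc or a point, and so carries rank
$k-1$. Therefore $w(\Z^k)=k-1$. \qed

\medskip
The proof in \cite{F} also maps tori into $K$, but it first has to find out
where to put them. It forms the incidence graph of the pieces, separates the
cases in which this graph is a tree or has a cycle, and prunes the graph using
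Mayer--Vietoris sequences and cup products. A transversality argument then
moves classes around the cycle. Another natural route is Bass--Serre theory.
There one shows that the incidence graph in the universal cover is a tree,
identifies its vertex stabilizers with the carried groups, and uses the
theorem that a finitely generated abelian group acting on a tree fixes a point
or preserves a line (see \cite[\S I.6]{S}). Both routes work out how the
pieces fit together. The choice $(*)$ makes that unnecessary: there is no
graph, no group action, and no division into cases.

\section*{Extensions}

Since no graph is involved, the target need not be one-dimensional.

\medskip\noindent
\textbf{Proposition 4}. Let $Y$ be a simplicial complex of dimension $q<k$,
and let $f:T^k\to Y$ be continuous. For some $y\in Y$, the restriction
$H^1(T^k;\Z)\to\check H^1(f^{-1}(y);\Z)$ in \v Cech cohomology has rank at
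least $k-q$.

\medskip
The projection $T^k\to T^q$ shows that the bound is sharp. When $Y$ is a
manifold, this is a theorem of Alagalingam \cite[Theorem 1.4]{A}, proved by a
filling argument in a space of cycles. For general complexes, \cite[\S1]{A}
records the bound $\lfloor k/(q+1)\rfloor$, which comes from Gromov's work
\cite{G}.

\medskip\noindent
\textit{Proof}. By compactness we may assume that $Y$ is finite, of dimension
at most $q$. Suppose every rank is at most $k-q-1$. Let $N_y$ be the kernel of
restriction to $f^{-1}(y)$, and let $V_y\subset H_1(T^k;\Q)=\Q^k$ be its
annihilator, so that $\dim V_y\le k-q-1$. The group $\check H^1(f^{-1}(y))$ is
the direct limit of $H^1(U)$ over the open sets $U\supset f^{-1}(y)$. As $N_y$
is finitely generated, it vanishes on one such $U$. Then
$W_y=Y\setminus f(T^k\setminus U)$ is an open neighborhood of $y$, and every
loop in $f^{-1}(W_y)$ has its class in $V_y$. Take a finite subcover
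$W_1,\dots,W_m$ of $Y$, with corresponding subspaces $V_1,\dots,V_m$.

Subdivide $Y$ so finely that, in one further barycentric subdivision, the open
star of each vertex lies in some $W_j$. Let $S_i$ be the union of these stars
over the barycenters of the $i$-simplices. The sets $S_0,\dots,S_q$ cover $Y$,
and the stars making up any one $S_i$ are disjoint. So every loop in
$f^{-1}(S_i)$ has its class in some $V_j$.

Choose $a_0,\dots,a_q\in\Z^k$ in turn, with $a_i$ outside all the proper
subspaces $V_j+\Q a_0+\dots+\Q a_{i-1}$. No nontrivial combination of the
$a_i$ lies in any $V_j$. Let $g:T^{q+1}\to T^k$ be the linear map with columns
$a_0,\dots,a_q$. The open sets $U_i=(fg)^{-1}(S_i)$ cover $T^{q+1}$ and
contain no essential loops, so the coordinate $x_i$ lifts to a real function
on $U_i$. Shrink this cover to a cover by closed sets $A_i\subset U_i$, and
extend the $i$th lift from $A_i$ to a continuous $u_i:T^{q+1}\to\R$. As in
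Lemma 3, the homotopy $(x_i-tu_i)_{0\le i\le q}$ joins the identity to a map
omitting $(\frac12,\dots,\frac12)$, which is impossible. \qed

\medskip
General position needs an infinite field. It does not give the variants for
abelian groups with torsion that are sketched in \cite{F}, and we do not treat
those here.

\section*{Applications}

The lower bound for $w(\Z^k)$ used $f$ only to write $K=E\cup O$. So it proves
the following: \emph{if a connected complex with fundamental group $\Z^k$ is
the union of two subcomplexes, then a component of one of them carries rank at
least $k-1$.} In particular, that component has first Betti number
$b_1\ge k-1$. Freedman's answers to MathOverflow questions 30567 and 42629 can
be read off from this form. Let $M$ be a closed connected smooth $d$-manifold
with $\pi_1M=\Z^k$; for $d\ge4$ there is one for every $k$.

Given a smooth Morse function on $M$, cut along regular levels into slabs with
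one critical value each. Triangulate $M$ compatibly, and assign the slabs
alternately to $E$ and $O$. Each slab deformation retracts to its critical
level, so some component of a level has $b_1\ge k-1$.

Suppose instead that $M$ is assembled from compact connected blocks by gluing
boundary components in pairs. Take $E$ to be a closed collar neighborhood of
the gluing hypersurfaces, and $O$ the closure of its complement. Each
component of $E$ can be pushed into an adjoining block, so some block has
$b_1\ge k-1$. As $k$ is arbitrary, no finite list of blocks produces all
closed $d$-manifolds in this way when $d\ge4$.

\section*{Acknowledgements}

The theorem, the example giving the upper bound, the applications, and the
idea of testing $K$ with a torus are due to Freedman \cite{F}. Lemma 3 is the
classical lower bound for the Lusternik--Schnirelmann category of the torus,
and the lemma in \cite{F} is a relative of it. Deforming the identity into a
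wedge is G.~W.~Whitehead's approach to category, and the cover by barycentric
stars is also standard; see \cite{C}. The contribution of this note is to
choose the torus in general position, a step I have not seen applied to this
problem.

\end{document}
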